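# Hypergraph cycles versus cliques: proof of the pentagon conjecture of Kostochka, Mubayi and Verstraëte

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostochka, Mubayi and Verstraëte conjectured that, for every $r\ge3$, the Ramsey number of the $r$-uniform loose pentagon versus a clique of order $t$ is $O(t^{5/4})$. We prove this conjecture. The bound is sharp up to a factor $\log t$. We also prove the bound $O(t^{\ell/(\ell-1)})$ for 3-uniform loose cycles of every length $\ell$, and for non-trivial Berge cycles of every length and uniformity. The last result proves a conjecture of Nie and Verstraëte. The proofs extend an expansion argument that Ergemlidze, Győri and Methuku used for a Turán problem in linear triple systems.

## 1. Introduction

A *Berge cycle* of length $\ell\ge3$ consists of distinct vertices $v_1,\dots,v_\ell$ and distinct sets $e_1,\dots,e_\ell$ with $v_i\in e_i\cap e_{i+1}$, indices modulo $\ell$. It is *non-trivial* if no vertex lies in all the $e_i$. It is *loose* if $e_i\cap e_{i+1}=\{v_i\}$ and all other pairs of sets are disjoint.

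Let $C_\ell^r$ be the $r$-uniform loose $\ell$-cycle, and $\mathcal B_\ell^r$ the family of $r$-uniform non-trivial Berge $\ell$-cycles. The Ramsey number $R(\mathcal F,K_t^r)$ is the least $n$ such that every $r$-graph on $n$ vertices contains a member of $\mathcal F$ or an independent set of size $t$. Clearly $R(\mathcal B_\ell^r,K_t^r)\le R(C_\ell^r,K_t^r)$.

### Previous results

Kostochka, Mubayi and Verstraëte [8] determined $R(C_3^r,K_t^r)$ up to logarithmic factors: it is about $t^{3/2}$. Basu, Dhawan and Methuku [1] recently improved the upper bound to $O(t^{3/2}/\sqrt{\log\log t})$.

For pentagons, [8] proves $R(C_5^r,K_t^r)=\Omega((t/\log t)^{5/4})$ and makes the following conjecture (see also [9, Conjecture 1.3]).

**Conjecture A.** *For every fixed $r\ge3$, $R(C_5^r,K_t^r)=O(t^{5/4})$.*

More generally, they conjectured that $R(C_\ell^r,K_t^r)=t^{\ell/(\ell-1)+o(1)}$. To my knowledge, the best previous upper bounds for $\ell\ge4$ are the following.

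* For $r=3$, Méroueh [9] proved $O(t^{1+1/\lfloor(\ell+1)/2\rfloor})$. For pentagons this is $O(t^{4/3})$.
* For $r\ge4$ and odd $\ell$, Méroueh [9] obtained $O(t^{1+1/\lfloor\ell/2\rfloor})$. For pentagons this is $O(t^{3/2})$.
* For $r\ge4$ and even $\ell$, Collier-Cartaino, Graber and Jiang [3] proved $O(t^{1+1/(\ell/2-1)})$, with a polylogarithmic saving.
* The bound $R(C_4^3,K_t^3)\le t^{4/3+o(1)}$ is reported by Nie and Verstraëte [10].

Nie and Verstraëte [10] proved the case of the next statement in which $r=3$ and $\ell$ is even, and conjectured the rest.

**Conjecture B.** *For all $r,\ell\ge3$, $R(\mathcal B_\ell^r,K_t^r)\le t^{\ell/(\ell-1)+o(1)}$.*

### New results

**Theorem 1.** *For every fixed $r\ge3$,*
$$R(C_5^r,K_t^r)=O(t^{5/4})\qquad\text{and}\qquad R(C_4^r,K_t^r)=O(t^{4/3}).$$

**Theorem 2.** *For every fixed $\ell\ge3$, $R(C_\ell^3,K_t^3)=O(t^{\ell/(\ell-1)})$.*

**Theorem 3.** *For all fixed $r,\ell\ge3$, $R(\mathcal B_\ell^r,K_t^r)=O(t^{\ell/(\ell-1)})$.*

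Theorem 1 proves Conjecture A. Theorem 3 proves Conjecture B without the $o(1)$. Section 6 slightly improves the lower bound for pentagons, giving
$$\Omega(t^{5/4}/\log t)\le R(C_5^r,K_t^r)\le O(t^{5/4}).$$

### The idea

Let $v$ be a vertex of a linear triple system with no Berge pentagon. Ergemlidze, Győri and Methuku [6, Claims 6 and 7] consider the graph of pairs $yz$ in the second neighbourhood of $v$ for which $xyz$ is an edge for some neighbour $x$ of $v$. Paths in this graph close up through $v$ into forbidden cycles. It follows that the graph has no more edges than vertices, so many hyperedges leaving the first neighbourhood must reach many different vertices.

We prove a version of this statement at every depth and without linearity (Lemmas 4 and 5), and combine it with random sampling. Suppose the independence ratio is about $1/q$, and cover many vertices by neighbourhood-like sets. One of these sets, $S$, must send edges to about $q^2|S|$ different pairs. Otherwise a random union of the sets would contain too large an independent set. The argument of [6] turns these pairs into about $q^2|S|$ vertices, so we gain a factor $q^2$ at every step.

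We also use sunflower kernels as in [3, 8, 9], and a form of Füredi's delta-system lemma [7]. Finding independent sets in distance layers goes back to Erdős, Faudree, Rousseau and Schelp [4]. Méroueh [9] used random colourings and types to control the lengths of hypergraph paths.

## 2. Preliminaries

Fix $r,\ell\ge3$. All constants depend only on $r$ and $\ell$. We write $A\gtrsim B$, or $B\lesssim A$, if $A\ge cB$ for a positive constant $c$. "Large" means larger than a suitable constant.

A *Berge path* of length $a$ from $v_0$ to $v_a$ consists of distinct vertices $v_0,\dots,v_a$ and distinct sets $e_1,\dots,e_a$ with $v_{i-1},v_i\in e_i$. It is *loose* if $e_i\cap e_{i+1}=\{v_i\}$ and non-consecutive sets are disjoint. We treat two settings together.

* In the **loose setting**, "path" and "cycle" mean loose path and loose cycle.
* In the **Berge setting**, they mean Berge path and non-trivial Berge cycle.

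The sets in a path or cycle may have different sizes. Loose paths and cycles count as paths and cycles in both settings.

Let $H$ be an $r$-graph with no $\ell$-cycle, on a set $V$ of $n$ vertices.

### 2.1. Sunflower kernels

A *sunflower* with *kernel* $K$ is a family of sets properly containing $K$, any two of which intersect exactly in $K$. The parts outside $K$ are its *petals*. Put $M=r\ell+1$.

**Lemma 1.** *There are a family $\mathcal H$ of subsets of $V$ of sizes between $2$ and $r$, with no $\ell$-cycle, and a subfamily $\mathcal E$ of sets of size at least $3$, such that:*

1. *every edge of $H$ contains a member of $\mathcal E$;*
2. *every three vertices lie together in $O(1)$ members of $\mathcal E$;*
3. *every pair that is the kernel of an $M$-member sunflower in $\mathcal H$ belongs to $\mathcal H$.*

*Proof.* Start with $H$. While possible, add a new set $K$, with $|K|\ge2$, that is the kernel of an $M$-member sunflower in the current family. This creates no $\ell$-cycle. Indeed, if a cycle used $K$, some petal would avoid all sets of the cycle. Replacing $K$ by the corresponding member would give an $\ell$-cycle in the previous family.

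Let $\mathcal H$ be the final family. Let $\mathcal E$ consist of the inclusion-minimal sets among its members of size at least $3$. Properties 1 and 3 are clear. If a triple lay in sufficiently many members of $\mathcal E$, the sunflower lemma [5] would give an $M$-member sunflower among them. Its kernel would belong to $\mathcal H$ and have size at least $3$, contradicting minimality. ∎

From now on, *independent* means containing no member of $\mathcal E$, and $\alpha$ is the largest size of an independent set. Such sets are also independent in $H$. For each theorem it therefore suffices to prove
$$n\gtrsim(n/\alpha)^\ell, \tag{1}$$
which is equivalent to $\alpha\gtrsim n^{1-1/\ell}$. We may assume that $n/\alpha$ is large.

Call a pair *heavy* if it belongs to $\mathcal H$. Give each $e\in\mathcal E$ an *owner*, one of its vertices, subject to the following rule. This is possible because $|e|\ge3$.

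> **(O)** If $e$ contains a heavy pair, then it contains a heavy pair avoiding its owner.

### 2.2. Regular families of tuples

Let $F\subseteq V^I$, where $I$ is a set of boundedly many coordinates. Call $F$ *partite* if different coordinates take values in disjoint sets. If every tuple has distinct entries, then colouring $V$ randomly with the elements of $I$ gives a partite subfamily of size $\gtrsim|F|$.

For $J\subseteq I$, let $\operatorname{cl}(J)$ be the set of coordinates *determined* by $J$. Thus $i\in\operatorname{cl}(J)$ if any two tuples of $F$ that agree on $J$ also agree on $i$.

A nonempty family $F$ is *$s$-regular* if the following holds. For every $f\in F$, every $J\subseteq I$ and every set $X$ of at most $s$ vertices, some $g\in F$ agrees with $f$ on $\operatorname{cl}(J)$ and has $g(i)\notin X$ for all $i\notin\operatorname{cl}(J)$.

**Lemma 2** (a form of Füredi's lemma [7]). *Every nonempty $F\subseteq V^I$ has an $s$-regular subfamily of size at least $c(|I|,s)|F|$, where $c(|I|,s)>0$.*

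*Proof.* Induct on the number of pairs $(J,i)$ with $i\notin\operatorname{cl}(J)$. If there are none, $F$ is regular.

Otherwise keep the closure operator of $F$ fixed and run the following process. Whenever the current family violates the condition for some $f$, $J$ and $X=\{x_1,x_2,\dots\}$, delete all current tuples that agree with $f$ on $J$. Each deleted tuple $g$ has $g(i)=x_h$ for some $i\notin\operatorname{cl}(J)$ and $h\le s$. Label it $(J,i,h)$.

Suppose at least half the tuples survive. The condition with $X=\{f(i)\}$ shows that the surviving family has the same closure operator as $F$. Hence it is regular.

Otherwise, at least $|F|/(2^{|I|+1}|I|s)$ tuples have the same label $(J,i,h)$. Two of them that agree on $J$ were deleted in the same step, so they agree on $i$. In this subfamily $J$ determines $i$, and all earlier determinations still hold. Apply induction. ∎

We always take $s$ to be a sufficiently large constant, and just say *regular*. When choosing a bounded sequence of tuples, we let $X$ be the set of all vertices used so far, and call $g$ a *fresh $J$-copy* of $f$.

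Repeated fresh copies produce sunflowers, so Lemma 1 gives the following.

> **(R)** Suppose $F$ is regular, and the coordinates in $E\subseteq I$ always list the vertices of a member of $\mathcal E$. If $|\operatorname{cl}(J)\cap E|\ge3$, then $E\subseteq\operatorname{cl}(J)$. If $|\operatorname{cl}(J)\cap E|=2$, then these two coordinates always carry a heavy pair.

## 3. Clusters

Put $b_0=1$ and $b_{j+1}=r(b_j+r)$. We only use $j\le\ell/2$, so these numbers are constants.

Suppose each vertex $x$ of a set $S$ has a *witness*, a set $P_x\subseteq V$ with $x\in P_x$ and $|P_x|\le b_j$. Distinct $x,x'\in S$ are *$j$-linked* if $\mathcal H$ contains a path from $x$ to $x'$, of even length at most $2j$, each of whose sets lies in $P_x$ or in $P_{x'}$.

A *$j$-cluster* is a nonempty set with witnesses in which every two vertices are $j$-linked. A single vertex is a $0$-cluster. When we say that $U$ contains a cluster, the witnesses need not lie in $U$.

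Write each $P_x$ as a tuple with $x$ first. Call $S$ *tidy* if these tuples have the same length, form a partite family, and have the same sets of positions spanning members of $\mathcal H$. By the pigeonhole principle and random colouring, every set $S$ with witnesses has a tidy subset of size $\gtrsim|S|$.

For tidy $S$, put $W(S)=\bigcup_{x\in S}(P_x\setminus\{x\})$. This set is disjoint from $S$ and has size $\lesssim|S|$.

The *agreement set* of $x,x'\in S$ is the set of positions at which $P_x$ and $P_{x'}$ agree. If two pairs have the same agreement set, the position-preserving bijection between their witnesses carries linking paths to linking paths. So the agreement set $A$ determines whether a pair is linked. If it is, $A$ also determines the least length $\lambda(A)$ of a linking path. This is an even number between $2$ and $2j$.

> **(C)** Let $S$ be tidy, and let $x,x'\in S$ be linked with agreement set $A$, where $\lambda(A)<\ell$. Then $\mathcal H$ has no loose path of length $\ell-\lambda(A)$ from $x$ to $x'$ that avoids $W(S)$.

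To see this, note that such a path would share only $x$ and $x'$ with the linking path. In the loose setting, their union is a loose $\ell$-cycle. In the Berge setting, every set of the linking path meets $W(S)$, so all $\ell$ sets are distinct. No set of the linking path contains both $x$ and $x'$, so the resulting Berge cycle is non-trivial.

**Lemma 3.** *Let $2j<\ell$, and let $S$ have witnesses of size at most $b_j$. Suppose that $S$ is a $j$-cluster or that $\ell$ is odd. Then there are a tidy set $S'\subseteq S$ and a set $B\supseteq W(S')$, disjoint from $S'$, such that*

* *$|S'|\gtrsim|S|$ and $|B|\lesssim|S'|$;*
* *every member of $\mathcal H$ that contains two $j$-linked vertices of $S'$ meets $B$.*

*In particular, a $j$-cluster $S$ with $2j<\ell$ has an independent subset of size $\gtrsim|S|$.*

*Proof.* We may assume that $S$ is tidy. Consider the members of $\mathcal H$ that avoid $W(S)$ and contain a linked pair of $S$. Among them, take a maximal family $\mathcal A$ in which any two sets share at most one vertex. We claim that $|\mathcal A|\lesssim|S|$.

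For each $e\in\mathcal A$, choose a linked pair $x,x'\in e$. Form the tuple listing $P_x$, $P_{x'}$ and the other vertices of $e$. Write $\mathsf x,\mathsf x'$ for the coordinates of $x,x'$. Losing only constant factors, arrange the following in turn:

* the size of $e$ and the agreement set $A$ of $x,x'$ are the same for all tuples;
* in some red–blue colouring of $V$, all entries of $P_x$ outside $A$ are red and all entries of $P_{x'}$ outside $A$ are blue (use a random colouring);
* the family is regular.

If $|\mathcal A|/|S|$ is large, more than $|S|$ tuples remain. Any two vertices of $e$ determine $e$. Hence neither $\mathsf x$ nor $\mathsf x'$ determines another vertex of $e$.

Start from any tuple, and alternately take fresh $\mathsf x'$-copies and fresh $\mathsf x$-copies. This gives a loose path avoiding $W(S)$, through vertices $x_0,x_1,\dots,x_\ell$ of $S$. Those with even index occur in coordinate $\mathsf x$, and those with odd index in coordinate $\mathsf x'$.

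For odd $a$, the agreement set of $x_0,x_a$ is exactly $A$. Indeed, consecutive witnesses agree on $A$, and the colours differ outside $A$. If $\ell$ is odd, taking $a=\ell-\lambda(A)$ contradicts (C).

For even $a\ge2$, the agreement set of $x_0,x_a$ is the set $A'$ of positions of $P_x$ determined by $\mathsf x'$. This does not depend on $a$. If $\ell$ is even, then $S$ is a cluster, so $\lambda(A')$ is defined. Taking $a=\ell-\lambda(A')$ contradicts (C). This proves the claim.

Join two vertices of $S$ if they lie in a common member of $\mathcal A$. This graph has $O(|S|)$ edges, so there is a set $S'\subseteq S$ of size $\gtrsim|S|$ spanning none of them. Put
$$B=\Big(W(S)\cup\bigcup\mathcal A\Big)\setminus S'.$$
Let $e\in\mathcal H$ contain a linked pair of $S'$. Either $e$ meets $W(S)$, or it shares two vertices with some member of $\mathcal A$. At most one of those two vertices lies in $S'$. In both cases $e$ meets $B$. ∎

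## 4. Growing clusters

An *extension family at level $j$* is a regular partite family $F$ of tuples $(P_x,e)$ of the following kind. The vertex $x$ ranges over a tidy $j$-cluster $S$, and $e\in\mathcal E$ satisfies $e\cap P_x=\{x\}$. The common vertex $x$ is listed only once, in coordinate $\mathsf x$.

We take $S$ to be the set of values of $\mathsf x$ that actually occur. By partiteness, all the sets $e$ avoid $W(S)$. Let $E$ be the set of coordinates of $e$, and for $\mathsf u\in E$ put
$$K(\mathsf u)=\operatorname{cl}(\{\mathsf u\})\cap E.$$
By (R), either $|K(\mathsf u)|\le2$ or $K(\mathsf u)=E$.

> **(L)** Let $f,f'\in F$ have sets $e,e'$, and let $f(\mathsf y)\ne f'(\mathsf y)$ for some $\mathsf y\in E\setminus\{\mathsf x\}$. Suppose that $|e\cap e'|\le1$, or that we are in the Berge setting. Then $f(\mathsf y)$ and $f'(\mathsf y)$ are $(j+1)$-linked, with witnesses $f$ and $f'$.

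Indeed, if $e$ and $e'$ meet, they form a path of length two. If they are disjoint, insert between them the path linking $f(\mathsf x)$ to $f'(\mathsf x)$.

Part (ii) of the next lemma is our version of the argument of [6].

**Lemma 4.** *Let $2j+2\le\ell$, and let $F$ be an extension family at level $j$. Let $\mathsf y,\mathsf z\in E\setminus\{\mathsf x\}$ be distinct.*

*(i) If $K(\mathsf y)=\{\mathsf y,\mathsf z\}$, then the values of $\mathsf y$ form a $(j+1)$-cluster.*

*(ii) Suppose that $K(\mathsf x)=\{\mathsf x\}$ or $j=1$. Then neither of the following can hold:*

* *(a) $K(\mathsf y)=\{\mathsf y\}$ and $K(\mathsf z)=\{\mathsf z\}$;*
* *(b) $K(\mathsf y)\subseteq\{\mathsf x,\mathsf y\}$, $K(\mathsf z)\subseteq\{\mathsf x,\mathsf z\}$, and $\mathsf y,\mathsf z$ always carry a heavy pair.*

*Proof.* (i) Each value $y$ of $\mathsf y$ determines a value $z$ of $\mathsf z$, and $yz$ is heavy by (R). Choose $r$ tuples whose sets $e$ form a sunflower with kernel $\{y,z\}$. Their union, of size at most $b_{j+1}$, is the witness of $y$.

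Consider distinct values $y,y'$, with corresponding $z,z'$. If $z=z'$, the heavy pairs $yz$ and $zy'$ link them. Otherwise, any set $e$ chosen for $y$ avoids $\{y',z'\}$ and meets at most $r-2$ of the petals chosen for $y'$. So it is disjoint from a set chosen for $y'$, and (L) applies.

(ii) Suppose (a) or (b) holds. Starting from $f_1\in F$, obtain $f_2,\dots,f_\ell$ by alternately taking fresh $\mathsf y$-copies and fresh $\mathsf z$-copies. Let $e_i$ be the set of $f_i$, and put $x_i=f_i(\mathsf x)$.

For every $a\ge3$, the witnesses of $x_1$ and $x_a$ agree exactly on the set $A$ of positions determined both by $\mathsf y$ and by $\mathsf z$. If $\mathsf x\in A$, then $x_1=x_a$, and we put $\lambda=0$. Otherwise put $\lambda=\lambda(A)$.

First suppose that $a=\ell-\lambda\ge3$. In case (a), take the sets $e_1,\dots,e_a$. In case (b), take the same sequence, but replace each $e_i$ with $1<i<a$ by the heavy pair $\{f_i(\mathsf y),f_i(\mathsf z)\}$. Consecutive sets meet in exactly one vertex, and these vertices are distinct. All other pairs of sets are disjoint, except that $e_1\cap e_a=\{x_1\}$ when $\lambda=0$. So we have either a loose $\ell$-cycle or a loose path forbidden by (C).

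It remains to consider $\ell=2j+2$ and $\lambda=2j$. Then $\lambda>0$, so one of $\mathsf y,\mathsf z$, say $\mathsf y$, does not determine $\mathsf x$. Hence $K(\mathsf y)=\{\mathsf y\}$.

If $j=1$, a tuple and a fresh $\mathsf y$-copy give a loose path of length two between distinct vertices of $S$. Since $\ell=4$, this contradicts (C).

If $K(\mathsf x)=\{\mathsf x\}$, alternately take fresh $\mathsf y$-copies and fresh $\mathsf x$-copies. This gives loose paths of every positive even length up to $\ell$, with both ends in $S$. The agreement set of the ends is always the set $A'$ of positions determined by $\mathsf y$. The path of length $\ell-\lambda(A')$ contradicts (C). ∎

**Lemma 5.** *Let $2j+2\le\ell$, let $q$ be a large integer, and let $S$ be a tidy $j$-cluster. Let $\mathcal F$ be a family of $m$-element members of $\mathcal E$ inside a set $U$, each meeting $S\cup W(S)$ only in its owner, which lies in $S$. Suppose that $|\mathcal F|\ge q^{m-1}|S|$ and that*
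$$\text{each nonempty set }T\text{ disjoint from }S\text{ lies in at most }q^{m-1-|T|}\text{ members of }\mathcal F. \tag{2}$$
*Then one of the following holds:*

* *$U$ contains a $(j+1)$-cluster of size $\gtrsim q^2|S|$;*
* *we are in the loose setting, $m\ge4$, and $n\gtrsim q^3|S|$.*

*Proof.* For each $e\in\mathcal F$, form the tuple $(P_x,e)$, where $x$ is the owner. Pass to a constant fraction in which the same pairs of positions of $e$ are heavy. Then make the family partite and regular. We obtain an extension family $F$ with $|F|\gtrsim q^{m-1}|S|$.

By (2), any $h\ge1$ coordinates in $E\setminus\{\mathsf x\}$ take $\gtrsim q^h|S|$ joint values. As $q$ is large, it follows that $K(\mathsf x)=\{\mathsf x\}$.

*Case 1: $K(\mathsf y)=E$ for some $\mathsf y\ne\mathsf x$.* Then $\mathsf y$ takes $|F|$ distinct values. In the Berge setting, they form a $(j+1)$-cluster by (L). In the loose setting with $m\ge4$, the second conclusion holds.

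Suppose we are in the loose setting and $E=\{\mathsf x,\mathsf y,\mathsf z\}$. By (L), two values $y,y'$ are linked unless their sets are $xyz$ and $xy'z$. In that event $\{\mathsf x,\mathsf z\}$ does not determine $\mathsf y$, so $xz$ is heavy by (R). By (O), both $yz$ and $y'z$ are heavy, and they link $y$ to $y'$. Thus the values of $\mathsf y$ again form a $(j+1)$-cluster.

*Case 2: $K(\mathsf y)=\{\mathsf y,\mathsf z\}$ for distinct $\mathsf y,\mathsf z\ne\mathsf x$.* Then $\mathsf y$ takes $\gtrsim q^2|S|$ values, and Lemma 4(i) applies.

*Case 3: $K(\mathsf u)\subseteq\{\mathsf x,\mathsf u\}$ for every $\mathsf u\in E$.* By Lemma 4(ii)(a), some $\mathsf u\ne\mathsf x$ has $K(\mathsf u)=\{\mathsf x,\mathsf u\}$. So the sets $e$ contain heavy pairs. By (O), some two coordinates other than $\mathsf x$ always carry a heavy pair. This contradicts Lemma 4(ii)(b). ∎

**Lemma 6.** *The following holds for every sufficiently small constant $c>0$. Let $2j+2\le\ell$, let $U\subseteq V$, and suppose that $q=\lfloor c|U|/\alpha\rfloor$ is large. Suppose $U$ contains disjoint $j$-clusters, each of size at least $\sigma$, that cover at least half of $U$. Then one of the following holds:*

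* *$U$ contains a $(j+1)$-cluster of size $\gtrsim q^2\sigma$;*
* *we are in the loose setting, $r\ge4$, and $n\gtrsim q^3\sigma$.*

*Proof.* Apply Lemma 3 to each cluster. We get disjoint tidy clusters $S_i$ with associated sets $B_i$, where $|S_i|\gtrsim\sigma$ and $u:=\sum_i|S_i|\gtrsim|U|$.

For each $i$ and each $3\le m\le r$, consider the $m$-element members of $\mathcal E$ inside $U$ that avoid $B_i$ and meet $S_i$ exactly in their owner. Among them, choose a maximal family $\mathcal F_{i,m}$ satisfying (2) for $S_i$. If $|\mathcal F_{i,m}|\ge q^{m-1}|S_i|$ for some $i,m$, apply Lemma 5. Suppose this never happens.

Call $T$ *saturated* for $\mathcal F_{i,m}$ if equality holds in (2). Double counting shows that there are at most $2^rq^h|S_i|$ saturated sets of size $h$. Let $\mathcal T_i$ consist of these sets, for all $m$, together with the singletons of $B_i$. Keep only those $T\in\mathcal T_i$ whose vertices lie in $|T|$ different clusters. These clusters are all different from $S_i$.

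Every $e\in\mathcal E$ inside $\bigcup_iS_i$ contains, for some $i$, both a vertex of $S_i$ and a member of $\mathcal T_i$. Indeed, if $e$ has two vertices in one $S_i$, then it meets $B_i$. Otherwise its vertices lie in different clusters. Let $S_i$ contain its owner. Either $e$ meets $B_i$, or it contains a saturated set by maximality. (If $e\in\mathcal F_{i,m}$, then $e\setminus S_i$ is itself saturated.)

Select each cluster independently with probability $p=\varepsilon/q$, where $\varepsilon$ is a small constant. Whenever $S_i$ and all vertices of some $T\in\mathcal T_i$ are selected, delete one vertex of $T$. The selected vertices that remain are independent. Their expected number is at least
$$pu-\sum_i p\sum_{T\in\mathcal T_i}p^{|T|}
\ \ge\ pu-p\sum_i\Big(p|B_i|+r2^r|S_i|\sum_{h\ge1}\varepsilon^h\Big)
\ \ge\ \frac{pu}{2}.$$
Hence $\alpha\gtrsim|U|/q$, with an implied constant that does not depend on $c$. For small $c$, this contradicts $q\le c|U|/\alpha$. ∎

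**Proof of Theorems 2 and 3.** Here $r=3$ or we are in the Berge setting, so the second outcome of Lemma 6 cannot occur. Put $Q=n/\alpha$ and $k=\lfloor\ell/2\rfloor$. We show by induction that, for $0\le j\le k$, every set $U$ with $|U|\ge2^{j-k}n$ contains a $j$-cluster of size $\gtrsim Q^{2j}$.

For $j=0$, take a single vertex. Suppose the statement holds for some $j<k$, and let $|U|\ge2^{j+1-k}n$. Repeatedly remove $j$-clusters of size $\gtrsim Q^{2j}$ until at least half of $U$ is covered. Lemma 6, in which $q\gtrsim Q$, gives a $(j+1)$-cluster of size $\gtrsim Q^{2j+2}$.

So there is a $k$-cluster of size $\gtrsim Q^{2k}$. If $\ell=2k$, then $n\gtrsim Q^\ell$. If $\ell=2k+1$, Lemma 3 gives $\alpha\gtrsim Q^{2k}$, and so $n=Q\alpha\gtrsim Q^\ell$. This proves (1). ∎

## 5. Loose 4-cycles and 5-cycles in every uniformity

In this section we are in the loose setting and $\ell\in\{4,5\}$. The second outcome of Lemma 6 is good enough when $j=1$, but not when $j=0$. We therefore need another way to find large $1$-clusters. The only difficult configuration is the following one.

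**Lemma 7.** *Let $q$ be large. Let $F$ be a nonempty partite family of 4-tuples listing members of $\mathcal E$. Call the first two entries and the last two entries of a tuple its halves. Suppose that*

* *all halves are heavy;*
* *two distinct members intersect in at most one vertex or exactly in a half;*
* *every pair lies in at most $q^2$ members;*
* *every vertex that lies in a member lies in at least $d$ members, where $d\gtrsim q^3$.*

*Then $n\gtrsim q^4$. If $\ell=5$, then also $\alpha\gtrsim q^4$.*

*Proof.* **Step 1: stars.** A *star* is a single vertex, or a set consisting of one vertex from each petal of a sunflower in $\mathcal H$ whose kernel is one vertex. We use the following fact.

> **(S)** If $\tau\ge1$ and $Y$ contains no star of size $\tau+1$, then $Y$ has an independent subset of size at least $|Y|/(r\tau)$.

To prove it, pick $y\in Y$. Take a maximal family of members of $\mathcal E$ inside $Y$ that contain $y$ and pairwise meet only in $y$. It has at most $\tau$ members. Their other vertices meet every member of $\mathcal E$ inside $Y$ that contains $y$. Keep $y$, discard those other vertices, and repeat on the rest of $Y$.

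For a half $h$ and a coordinate $i$ outside it, let $Y_i(h)$ be the set of $i$-th entries of the members containing $h$. Then $|Y_i(h)|\le q^2$. For a vertex $v$ of $F$ and a coordinate $i$ in the opposite half, put
$$N_i(v)=\bigcup_{h\ni v}Y_i(h).$$
This union is disjoint, and each $x\in N_i(v)$ lies in a unique member $e(v,x)$ through $v$. If $x,x'$ lie in different parts of the union, then $e(v,x)\cap e(v,x')=\{v\}$.

For every $\tau\ge1$ and every $h,i$, fix a maximal collection of disjoint stars of size $\tau$ in $Y_i(h)$. Call it the *$\tau$-packing*.

Choose the largest $\tau$ such that, for some $v$ and $i$, the $\tau$-packings of the sets $Y_i(h)$ with $h\ni v$ cover at least a third of $N_i(v)$. Then $1\le\tau\le q^2$. Fix such $v$ and $i$, and let $X$ be the covered set. We have $|X|\ge d/3$.

For $x\in X$, let $P_x$ be the union of $e(v,x)$ and the sunflower member corresponding to $x$ in its star. If $\tau=1$, just take $e(v,x)$. Then $|P_x|\le r+3\le b_1$. Two vertices of $X$ are $1$-linked if they lie in the same star or in different sets $Y_i(h)$.

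**Step 2: an extension family.** Let $e\in F$ contain $x\in X$, and let $h$ be its half containing $x$. Call $e$ *usable at $x$* if

* $e\cap P_x=\{x\}$, and
* for both coordinates $i'$ outside $h$, the $i'$-th entry of $e$ is not covered by the $(\tau+1)$-packing of $Y_{i'}(h)$.

By the maximality of $\tau$, at least a third of the members through $x$ satisfy the second condition. At most $(r+2)q^2$ violate the first. So at least $d/4$ members are usable at $x$.

Independently for each half $h\ni v$, choose at most one star from the $\tau$-packing of $Y_i(h)$, giving each star probability $\tau/q^2$. This is possible because the packing has at most $q^2/\tau$ stars. Let $S$ be the union of the chosen stars. Every two vertices of $S$ are $1$-linked.

Let $e$ be usable at $x$, and let $g$ be its half not containing $x$. Let $\mu(g)$ count the members of $F$ that contain $g$ and have their $i$-th entry in $S$. There are at most $q^2$ members containing $g$, and their $i$-th entries are distinct. Therefore
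$$\mathbb E[\mu(g)\mid x\in S]\le\tau+q^2\cdot\frac{\tau}{q^2}=2\tau,$$
where the first term accounts for the star of $x$. By Markov's inequality, $\mu(g)\le4\tau$ with conditional probability at least $1/2$.

Hence, for some choice of $S$, there are at least
$$\frac d3\cdot\frac d4\cdot\frac{\tau}{q^2}\cdot\frac12\ \gtrsim\ q^4\tau$$
pairs $(x,e)$ with $x\in S$, $e$ usable at $x$, and $\mu(g)\le4\tau$.

Form the corresponding tuples $(P_x,e)$. Apply the pigeonhole principle to the witness types, then random colouring, then Lemma 2. This gives an extension family $F'$ at level $1$ with $|F'|\gtrsim q^4\tau$. Name the coordinates of $e$ so that its halves are $\mathsf x\mathsf w$ and $\mathsf y\mathsf z$. Since $\mu(g)\le4\tau$, the pair $\mathsf y\mathsf z$ takes $\gtrsim q^4$ values.

**Step 3: conclusion.** Two vertices in opposite halves determine the member of $F$ containing them. So $K(\mathsf y)$ is one of $\{\mathsf y\}$, $\{\mathsf y,\mathsf z\}$ and $E$, and similarly for $K(\mathsf z)$. By Lemma 4(ii), they are not both singletons. By symmetry, assume that $K(\mathsf y)\ne\{\mathsf y\}$.

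If $K(\mathsf y)=\{\mathsf y,\mathsf z\}$, Lemma 4(i) gives a $2$-cluster of size $\gtrsim q^4$. Thus $n\gtrsim q^4$. If $\ell=5$, Lemma 3 gives $\alpha\gtrsim q^4$.

If $K(\mathsf y)=E$, then $\mathsf y$ takes $|F'|\gtrsim q^4\tau$ distinct values, so $n\gtrsim q^4$. Suppose also that $\ell=5$. Group these values according to the half $\mathsf x\mathsf w$ of their tuple. Values in different groups are $2$-linked by (L), since their members share no half.

By usability and the maximality of the packings, no group contains a star of size $\tau+1$. Use (S) to choose an independent subset of each group. The union $Z$ of these subsets has size $\gtrsim q^4$.

Since $\ell$ is odd, Lemma 3 applies to $Z$ with $j=2$. It gives $Z'\subseteq Z$ of size $\gtrsim q^4$ such that no member of $\mathcal E$ inside $Z'$ contains a linked pair. Any member inside $Z'$ would therefore lie in one group, which is impossible by the choice of $Z$. So $Z'$ is independent. ∎

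**Lemma 8.** *The following holds for every sufficiently small constant $c>0$. If $U\subseteq V$ and $q=\lfloor c|U|/\alpha\rfloor$ is large, then either $U$ contains a $1$-cluster of size $\gtrsim q^2$, or $n\gtrsim q^\ell$.*

*Proof.* For $3\le m\le r$, choose a maximal family $\mathcal F_m$ of $m$-element members of $\mathcal E$ inside $U$ such that every set $T$ with $2\le|T|\le m$ lies in at most $q^{m-|T|}$ members. Every $m$-element member of $\mathcal E$ inside $U$ contains a set $T$ for which equality holds.

Suppose that $|\mathcal F_m|<q^{m-1}|U|$ for every $m$. For each $m$, there are then at most $2^rq^{h-1}|U|$ such sets $T$ of size $h$. Select vertices of $U$ independently with probability $\varepsilon/q$, and delete a vertex from each selected $T$. For a small constant $\varepsilon$, this gives $\alpha\ge\varepsilon|U|/(2q)$. That is a contradiction when $c$ is small.

So for some $m$, we can order the members of $\mathcal F_m$ and pass to a regular partite family $F$ of $m$-tuples with $|F|\gtrsim q^{m-1}|U|$. In every coordinate, some vertex occurs in $\gtrsim q^{m-1}$ tuples.

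Define a graph $G$ on the $m$ coordinates. Join $\mathsf u$ to $\mathsf w$ if $\operatorname{cl}(\{\mathsf u,\mathsf w\})=\{\mathsf u,\mathsf w\}$. By (R), adjacent coordinates always carry a heavy pair. Any two non-adjacent coordinates, and any three coordinates, determine the whole tuple.

The graph $G$ has no triangle $\mathsf u\mathsf y\mathsf z$. Otherwise, alternate fresh $\{\mathsf u,\mathsf y\}$-copies and fresh $\{\mathsf u,\mathsf z\}$-copies. This gives a path of $\ell-2$ heavy pairs, all of whose vertices form heavy pairs with one further vertex. Hence $\mathcal H$ would contain an $\ell$-cycle.

*Case 1: there are distinct non-adjacent $\mathsf u,\mathsf y$ with $N_G(\mathsf u)\subseteq N_G(\mathsf y)$.* Take $\gtrsim q^2$ tuples with a common value $v$ of $\mathsf u$. Their values of $\mathsf y$ are distinct. Two of these tuples either meet only in $v$, or also agree in a coordinate $\mathsf w\in N_G(\mathsf u)$. In the second event, both values of $\mathsf y$ form heavy pairs with the common value of $\mathsf w$. Either way there is a loose path of length two between them. So the values of $\mathsf y$ form a $1$-cluster.

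*Case 2: $m\ge5$, and some $\mathsf u$ has two neighbours $\mathsf w,\mathsf w'$.* Take $\gtrsim q^4$ tuples with a common value $v$ of $\mathsf u$. They are distinguished by their values on $\mathsf w,\mathsf w'$, so one of these coordinates takes $\gtrsim q^2$ values. All these values form heavy pairs with $v$, so they form a $1$-cluster.

If neither case holds, then $G$ is a perfect matching. To check this, note first that an isolated coordinate gives Case 1. For $m\ge5$, excluding Case 2 then leaves only a perfect matching. For $m\le4$, a triangle-free graph without isolated vertices is a perfect matching, a tree or a 4-cycle. In a tree, Case 1 holds for a leaf and a vertex at distance two from it. In a 4-cycle, it holds for opposite vertices.

If $m\ge6$, take $\gtrsim q^5$ tuples with a common value in one coordinate. They have distinct values in any non-adjacent coordinate. So $n\gtrsim q^5\ge q^\ell$.

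If $m=4$, put $d=|F|/(2|U|)\gtrsim q^3$. Repeatedly delete a vertex lying in fewer than $d$ tuples, together with those tuples. A nonempty family remains. It satisfies the hypotheses of Lemma 7, with halves given by the two edges of $G$. For $\ell=4$, we get $n\gtrsim q^4$. For $\ell=5$, we get $n\ge|U|\gtrsim q\alpha\gtrsim q^5$. ∎

**Proof of Theorem 1.** Put $Q=n/\alpha$. By Lemma 8, either (1) holds, or every set of at least $n/2$ vertices contains a $1$-cluster of size $\gtrsim Q^2$. In the second case, cover at least half of $V$ by disjoint such clusters, and apply Lemma 6 with $j=1$.

Its second outcome gives $n\gtrsim Q^5\ge Q^\ell$. Its first outcome gives a $2$-cluster of size $\gtrsim Q^4$. For $\ell=4$, this proves (1). For $\ell=5$, Lemma 3 gives $\alpha\gtrsim Q^4$, and so $n=Q\alpha\gtrsim Q^5$. ∎

## 6. Sharpness

The following is the random star construction of [8, 10]. We first discard most of the points, which improves the logarithmic factor.

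**Proposition 9.** *For every fixed $r\ge3$, $R(C_5^r,K_t^r)\ge R(\mathcal B_5^r,K_t^r)\gtrsim t^{5/4}/\log t$.*

*Proof.* For every prime $q$, there is a $(q+1)$-regular bipartite graph of girth $12$ with $N=(q^6-1)/(q-1)$ vertices on each side [2]. Call the two sides points and lines. For large $t$, choose a prime $q\gtrsim t^{1/4}$ with $t\ge2rN/(q+1)$.

Put $L=8\log N$, and keep each point independently with probability $1/L$. By Chernoff's inequality, some outcome keeps at least $N/(2L)$ points in total and at most $2(q+1)/L$ on each line. Fix this outcome. On each line that has kept points, independently choose one of them uniformly as its *centre*. The edges of our $r$-graph are the $r$-sets of kept points that lie on a line and contain its centre.

A Berge 5-cycle gives a closed walk of length $10$ in the incidence graph that visits each of five points exactly once. By the girth condition, this walk traverses a tree, and the five points are leaves of it. So all five edges lie on one line and contain its centre. The cycle is therefore trivial.

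A set $I$ of $t$ kept points has $t(q+1)\ge2rN$ incidences with lines. At least half of them are on lines containing at least $r$ points of $I$. If $I$ is independent, it contains none of the centres of these lines. This has probability at most
$$\exp\Big(-\frac{t(q+1)}2\cdot\frac{L}{2(q+1)}\Big)=N^{-2t}.$$
There are at most $N^t$ sets $I$, so some choice of centres leaves no independent set of size $t$. The number of vertices is at least $N/(2L)\gtrsim t^{5/4}/\log t$. ∎

For other lengths, Nie and Verstraëte [10, Theorem 2] proved a conditional lower bound. Suppose that for all large $n$ there are $n$-vertex graphs of girth greater than $2\ell$ with $\Omega(n^{1+1/\ell})$ edges. Then $R(\mathcal B_\ell^r,K_t^r)=\Omega((t/\log t)^{\ell/(\ell-1)})$. Under this girth conjecture, every exponent in Theorems 1–3 is sharp.

Two parts of the general conjecture $R(C_\ell^r,K_t^r)=t^{\ell/(\ell-1)+o(1)}$ are not proved here: the unconditional lower bound for $\ell\notin\{3,5\}$, and the upper bound when both $r\ge4$ and $\ell\ge6$.
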